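# Rigidity of Frobenius in small codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a Noetherian local ring of characteristic $p$ and codepth $c\ge 1$, let $M$ be a finitely generated $R$-module, and fix $q=p^e>c$. We prove that if $\operatorname{Tor}_i^R(M,{}^e\!R)=0$ for $1\le i\le c$, then the Frobenius power $F^e(M)$ has finite projective dimension. The number $c$ is best possible. A longer string of zeros, whose length depends only on the Betti numbers of $R$ over a regular ring, forces $M$ itself to have finite projective dimension. Neither bound involves the dimension of $R$. We give applications to perfect closures, to vector bundles, and to the socle degrees of $R/J^{[q]}$.

---

Let $(R,\mathfrak m,k)$ be a Noetherian local ring of characteristic $p>0$. Write ${}^e\!R$ for $R$ viewed as an $R$-algebra through $r\mapsto r^{p^e}$, and put $F^e(M)=M\otimes_R{}^e\!R$.

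Kustin and Vraciu [16] showed that, over a graded complete intersection, the socle degrees of $R/J^{[q]}$ detect whether $R/J$ has finite projective dimension. Their proof ends with the theorem of Avramov and Miller [4] (see also [10]): over a complete intersection, one vanishing $\operatorname{Tor}_i^R(M,{}^e\!R)$ with $i,e>0$ forces $\operatorname{pd}_RM<\infty$. They asked whether some form of that theorem survives over Gorenstein rings. More generally:

**Question.** *How many consecutive modules $\operatorname{Tor}_i^R(M,{}^e\!R)$ must vanish before a finite free resolution appears?*

Dao, Li, and Miller [9] showed that one is not enough, even for Gorenstein isolated singularities. Koh and Lee [14] showed that $\operatorname{depth}R+1$ are enough when $e$ is large. The later criteria in [17], [8], and [11] use $\dim R$ or $\dim R+1$ vanishing modules outside the complete intersection case.

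We show that the dimension can be removed from the problem. Let
$$c=\operatorname{edim}R-\operatorname{depth}R$$
be the codepth of $R$; for a Cohen–Macaulay ring this is the codimension. Let $\beta_j$ be the $k$-dimension of the $j^{\text{th}}$ Koszul homology on a minimal generating set of $\mathfrak m$, and put
$$w(R)=c+1+\sum_{j=2}^{c}\beta_{j-1}\beta_j .$$

**Theorem.** *Let $R$ be a Noetherian local ring of characteristic $p$ and codepth $c\ge1$. Fix $q=p^e>c$, an integer $t\ge 0$, and a finitely generated $R$-module $M$ with $t^{\text{th}}$ syzygy $\Omega^tM$.*

**(a)** *If $\operatorname{Tor}_i^R(M,{}^e\!R)=0$ for $t<i\le t+c$, then $\operatorname{pd}_RF^e(\Omega^tM)<\infty$.*

**(b)** *If $\operatorname{Tor}_i^R(M,{}^e\!R)=0$ for $t<i\le t+w(R)$, then $\operatorname{pd}_RM<\infty$.*

**(c)** *Assume that $R$ is complete, with perfect closure $R_\infty$. If $F_{c+1}\to\dots\to F_0\to H\to0$ is an exact sequence of $R_\infty$-modules with each $F_i$ free of finite rank, then $H$ has a finite free resolution.*

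**(d)** *For every $p$ and $c$, the numbers $c$ in* (a) *and $c+1$ in* (c) *are best possible.*

For example, over a Gorenstein ring of codimension three and any dimension, three vanishing modules suffice in (a).

Two applications accompany the Theorem. On an arithmetically Cohen–Macaulay scheme whose dimension exceeds its codimension $c$, a Frobenius pullback of a vector bundle, with $q>c$, splits as soon as it has no intermediate cohomology (Corollary 3.6). Also, the socle criterion of [16] extends to Gorenstein F-pure rings, provided the socle is supplemented by finitely many of the modules $\operatorname{Ext}^i_R(k,R/J)$ (Theorem 6.1).

The sharp bound in (a) yields a finite resolution of a Frobenius power. We reach $M$ itself only with the larger bound in (b). We have not been able to answer the following.

**Question.** *Does the hypothesis of* (a) *already imply $\operatorname{pd}_RM<\infty$?*

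## 1. Preliminary notions.

Rings are commutative and have characteristic $p$, and $q$ always stands for $p^e$. If $Z$ is an $R$-module, then ${}^e\!Z$ is $Z$ with $r\in R$ acting as $r^q$.

If $\mathbb F$ is a complex of free modules, then $\mathbb F^{[q]}=F^e(\mathbb F)$ is obtained by raising each matrix entry to the power $q$. When $\mathbb F$ resolves $M$,
$$\operatorname{Tor}_i^R(M,{}^e\!Z)=\operatorname H_i(\mathbb F^{[q]}\otimes_RZ).$$

Complexes are indexed homologically, and $\mathsf D(R)$ is the derived category. A complex is *perfect* if it is isomorphic in $\mathsf D(R)$ to a bounded complex of finitely generated projective modules. Direct summands of perfect complexes are perfect. A module over a local ring, Noetherian or not, is a perfect complex exactly when it has a finite resolution by free modules of finite rank.

If the homology of $A$ lies in degrees $>n$ and that of $A'$ lies in degrees $\le n$, then
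$$\operatorname{Hom}_{\mathsf D(R)}(A,A')=0. \tag{1.1}$$
Hence any morphism $A''\to A'$ factors through the truncation $\tau_{\le n}A''$.

We use semifree resolutions over differential graded (dg) algebras as in [3]. Tensoring with a semifree module preserves quasi-isomorphisms.

We rely on the following results.

**Theorem 1.2.**

**(a)** (Kunz [15]) *If $P$ is regular, then ${}^e\!P$ is flat over $P$.*

**(b)** (Peskine–Szpiro [18, Théorème I.1.7]) *If $\mathbb F$ is a finite free resolution of a finitely generated module $G$ over a Noetherian ring, then $\mathbb F^{[q]}$ is a resolution of $F^e(G)$.*

**Theorem 1.3** (Quillen [19, Theorem 6.12]). *Let $I$ be a simplicial ideal in a simplicial commutative ring. Assume that $\pi_0(I)=0$ and that each $I_n$ is generated by a regular sequence. Then $\pi_i(I^m)=0$ for $i<m$.*

**Observation 1.4.** *It suffices to prove parts* (a) *and* (b) *of the Theorem when $R$ is complete and $t=0$.*

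*Proof.* Completion is faithfully flat, commutes with $\mathbb F\mapsto\mathbb F^{[q]}$, and preserves $c$ and the $\beta_j$. Also, $\operatorname{Tor}_{t+i}^R(M,-)=\operatorname{Tor}_i^R(\Omega^tM,-)$ for $i>0$. $\square$

**The plan of attack 1.5.** In Sections 2–4 we write $R=P/C$, where $P$ is a regular local ring and $C\ne0$. We let
$$\mathbb G:\quad 0\to P^{\beta_c}\to\dots\to P^{\beta_1}\to P$$
be the minimal $P$-free resolution of $R$, and we assume $q>c$. For a minimal Cohen presentation of a complete ring, $c$ and the $\beta_j$ are the numbers defined in the introduction.

Proposition 2.2 shows that $N=\mathbb F^{[q]}$ is a direct summand of $N\otimes^{\mathbf L}_PR$. Tensoring with $R$ over $P$ raises homological degrees by at most $c$. So a gap of length $c$ in the homology of $N$ lets us transfer this property to the module $\operatorname H_0(N)$, which is then perfect. This is Theorem 3.2, and it gives (a) and (c).

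In Theorem 4.1 we use (a) to replace $e$ by a much larger integer. A change of rings spectral sequence then extends the gap indefinitely, which gives (b). The examples for (d) are in Section 5.

## 2. The key calculation.

Choose a simplicial $P$-algebra resolution $\varepsilon\colon X_\bullet\to R$ in which $X_0=P$ and each $X_n$ is a polynomial ring over $P$ in finitely many variables; see [13, Section 4]. Put
$$X'_\bullet=X_\bullet\otimes_P{}^e\!P\qquad\text{and}\qquad B_\bullet=X_\bullet\otimes_PR.$$
We view $X'_\bullet$ as a $P$-algebra through its right-hand factor. The relative Frobenius
$$\rho\colon X'_\bullet\to X_\bullet,\qquad x\otimes a\mapsto ax^q,$$
is a map of simplicial $P$-algebras.

Let $X$, $X'$, and $B$ be the normalized chain complexes, which are dg algebras under the shuffle product. Then $X$ is a $P$-free resolution of $R$, $X'=X\otimes_P{}^e\!P$, and $B=X\otimes_PR$. In particular,
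$$\operatorname H_i(B)=\operatorname{Tor}_i^P(R,R)=0\quad\text{for } i>c.$$

It is known that Frobenius kills the higher homotopy of a simplicial ring [7, Section 11]. Effective forms of this principle, with the bound $q>c$, are due to Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz [5, Theorem 2.1] and to Bhatt, Blickle, Schwede, and Tucker [6, Corollary 4.1.12]. The next lemma is an instance of the same principle. We prove it in the strict form that we need.

**Lemma 2.1.** *There is a quasi-isomorphism $B\to D$ of dg $R$-algebras for which the two composites*
$$X'\xrightarrow{\rho}X\to B\to D\qquad\text{and}\qquad X'\xrightarrow{\rho}X\xrightarrow{\varepsilon}R\to D$$
*are equal.*

*Proof.* Let $I$ be the kernel of the augmentation $B_\bullet\to R$. Then $I_0=0$. The ideal $I_n$ is generated by the regular sequence $\{v-\varepsilon(v)\}$, where $v$ runs through the variables of $X_n$. Since $c<q$, Theorem 1.3 gives $\pi_i(I^q)=0$ for $i\le c$.

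Let $D'$ be the normalization of $B_\bullet/I^q$. Then $B\to D'$ is an isomorphism on $\operatorname H_i$ for $i\le c$. The boundaries of degree $c$, together with all elements of degree greater than $c$, form a dg ideal of $D'$. Let $D$ be the quotient by this ideal. Neither $B$ nor $D$ has homology above degree $c$, so $B\to D$ is a quasi-isomorphism.

The two maps $X'_n\to B_n$ send $x\otimes a$ to $ax^q$ and to $a\varepsilon(x)^q$. Their difference is $a(x-\varepsilon(x))^q$, which lies in $I_n^q$. So the composites already agree in $D'$. $\square$

In the next statement, $R$ acts on $N\otimes^{\mathbf L}_PR$ through the right-hand factor, and on $N\otimes_P\mathbb G$ through the left-hand factor. The two complexes are plainly isomorphic in $\mathsf D(P)$. The assertion is that they are isomorphic over $R$.

**Proposition 2.2.** *Let $\mathbb F$ be a complex of free $R$-modules in non-negative degrees, and let $N=\mathbb F^{[q]}$. Then*
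$$N\otimes^{\mathbf L}_PR\;\cong\;N\otimes_P\mathbb G\quad\text{in }\mathsf D(R).$$
*In particular, $N$ is a direct summand of $N\otimes_P^{\mathbf L}R$ in $\mathsf D(R)$.*

*Proof.* View $\mathbb F$ as a dg $X$-module, and take a semifree resolution $Y\to\mathbb F$. The induced map $Y\otimes_XR\to\mathbb F$ is a quasi-isomorphism of semifree $R$-complexes, hence a homotopy equivalence.

The dg module $Y'=Y\otimes_P{}^e\!P$ is semifree over $X'$. The composite of $x\mapsto x\otimes1$ with $\varepsilon\rho$ is $\varepsilon$ followed by the $q^{\text{th}}$ power map of $R$. Therefore
$$Y'\otimes_{X'}R=F^e(Y\otimes_XR),$$
and this complex is homotopy equivalent to $N$.

The map $Y'\otimes_{X'}X\to Y'\otimes_{X'}R$ is a $P$-linear quasi-isomorphism. Its source is semifree over $X$, hence over $P$. So $N\otimes_P^{\mathbf L}R$ is represented by $Y'\otimes_{X'}B$.

We now have $R$-linear quasi-isomorphisms
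$$Y'\otimes_{X'}B\simeq Y'\otimes_{X'}D=(Y'\otimes_{X'}R)\otimes_RD\simeq N\otimes_RD\simeq N\otimes_RB\simeq N\otimes_P\mathbb G.$$
The equality is Lemma 2.1. The last step holds because $X$ and $\mathbb G$ are homotopy equivalent over $P$.

Finally, the first differential of $\mathbb G$ has entries in $C$. Hence $R$ is a direct summand of the complex $R\otimes_P\mathbb G$, and $N$ is a direct summand of $N\otimes_P\mathbb G$. $\square$

The summand property is a derived analogue of the weak liftings of Auslander, Ding, and Solberg [2]. Here is a first consequence. Modules of finite projective dimension need not be Tor-rigid [12], but their Frobenius powers are rigid up to the codepth.

**Corollary 2.3.** *Let $M$ and $Z$ be finitely generated $R$-modules with $\operatorname{pd}_RM<\infty$, and let $t\ge0$. If $\operatorname{Tor}_i^R(F^e(M),Z)=0$ for $t\le i\le t+c$, then the same holds for all $i\ge t$.*

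*Proof.* Put $G=F^e(M)$. Theorem 1.2(b) and Proposition 2.2 give
$$G\otimes_P^{\mathbf L}Z\cong(G\otimes^{\mathbf L}_RZ)\otimes_P\mathbb G.$$
The right side has no homology in degree $t+c$. Over $P$, one vanishing Tor of finitely generated modules forces all later ones to vanish [1]. So $\operatorname{Tor}_i^P(G,Z)=0$ for $i\ge t+c$, and $\operatorname{Tor}_i^R(G,Z)$ is a summand of this module. $\square$

## 3. Convert a gap in homology into a finite resolution.

Let $\mathbb F$ be a complex of free $R$-modules of finite rank in non-negative degrees. Put $N=\mathbb F^{[q]}$ and $G=\operatorname H_0(N)$, and let $\Lambda$ be an $R$-algebra. Since $P$ is regular, $G\otimes^{\mathbf L}_P\Lambda$ is a perfect $\Lambda$-complex.

**Observation 3.1.** *Let $Z$ be a $\Lambda$-module. Every morphism $\theta\colon N\otimes_R\Lambda\to Z$ in $\mathsf D(\Lambda)$ factors as*
$$N\otimes_R\Lambda\to G\otimes_P^{\mathbf L}\Lambda\to Z\otimes_P^{\mathbf L}\Lambda\to Z.$$

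*Proof.* By Proposition 2.2, $N\otimes_R\Lambda$ is a summand of $N\otimes^{\mathbf L}_P\Lambda$. So $\theta$ factors through some morphism $N\otimes_P^{\mathbf L}\Lambda\to Z$. This morphism is adjoint to a morphism $N\to Z$ in $\mathsf D(P)$, which factors through $\tau_{\le0}N=G$ by (1.1). $\square$

**Theorem 3.2.** *Assume that $\Lambda$ has flat dimension at most $b$ over $P$, and that $\operatorname H_i(N\otimes_R\Lambda)=0$ for $1\le i\le b$. Then $H=\operatorname H_0(N\otimes_R\Lambda)$ is a perfect $\Lambda$-complex.*

*Proof.* By Observation 3.1, the canonical map $\theta\colon N\otimes_R\Lambda\to H$ factors as
$$N\otimes_R\Lambda\xrightarrow{\alpha}G\otimes_P^{\mathbf L}\Lambda\xrightarrow{\gamma}H.$$
The middle term has homology in degrees at most $b$. So $\alpha$ factors through $\tau_{\le b}(N\otimes_R\Lambda)$, which is $H$ by hypothesis.

Thus $\alpha=\alpha'\theta$ for some $\alpha'$, and $\gamma\alpha'\theta=\theta$. Since $\operatorname H_0(\theta)$ is an isomorphism, $\gamma\alpha'$ is the identity of $H$. Hence $H$ is a summand of a perfect complex. $\square$

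**Corollary 3.3.** *If $M$ is finitely generated and $\operatorname{Tor}_i^R(M,{}^e\!R)=0$ for $1\le i\le c$, then $\operatorname{pd}_RF^e(M)<\infty$.*

*Proof.* Take $\Lambda=R$, $b=c$, and $\mathbb F$ the minimal resolution of $M$. $\square$

With Observation 1.4, this proves part (a) of the Theorem.

We turn to part (c). The perfect closure $R_\infty$ is the direct limit of $R\to R\to\cdots$ along Frobenius. It is a local ring, and it need not be coherent; see [20] for the coherence problem. The next result shows that, when syzygies over $R_\infty$ fail to be finitely generated, the failure occurs early.

**Corollary 3.4.** *Let $F_{c+1}\to\dots\to F_0\to H\to0$ be an exact sequence of $R_\infty$-modules with each $F_i$ free of finite rank. Then $H$ has a finite free resolution.*

*Proof.* Let $\iota_j\colon R\to R_\infty$ be the map from the $j^{\text{th}}$ term of the direct system. For large $j$, the complex $F_{c+1}\to\dots\to F_0$ is the base change along $\iota_j$ of a complex $\mathbb F$ of free $R$-modules of finite rank. It is therefore the base change of $\mathbb F^{[q]}$ along $\iota_{j+e}$.

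Let $\Lambda$ be $R_\infty$ with structure map $\iota_{j+e}$. As a $P$-module, $\Lambda$ is the direct limit of the modules ${}^n\!R$. By Theorem 1.2(a), ${}^n\mathbb G$ is a flat resolution of ${}^n\!R$ over $P$. So $\Lambda$ has flat dimension at most $c$, and Theorem 3.2 applies. $\square$

A gap in local cohomology serves as well as a gap in Tor. For complete intersections, criteria of the following kind are proved in [9, Section 2].

**Proposition 3.5.** *Let $M$ be a finitely generated $R$-module with $\operatorname{pd}_{R_{\mathfrak p}}M_{\mathfrak p}<\infty$ for all primes $\mathfrak p\ne\mathfrak m$.*

**(a)** *If $\operatorname{depth}F^e(M)\ge c$, then $\operatorname{pd}_RF^e(M)<\infty$.*

**(b)** *If $F^e(M)\to Z$ has kernel and cokernel of finite length, and $\operatorname{depth}Z\ge c+2$, then $\operatorname{pd}_RZ<\infty$.*

*Proof.* In case (a), put $Z=F^e(M)$. Let $\mathbb F$ be the minimal resolution of $M$. Complete the natural map $\theta\colon N\to Z$ to a triangle $N'\to N\to Z$.

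By Theorem 1.2(b), each homology module of $N'$ has finite length. This homology lies in degrees $\ge1$ in case (a), and in degrees $\ge-1$ in case (b).

Use Observation 3.1 to factor $\theta$ as $N\xrightarrow{\alpha}Z\otimes_P^{\mathbf L}R\xrightarrow{\gamma}Z$. Since $N'$ has $\mathfrak m$-torsion homology, the restriction of $\alpha$ to $N'$ factors through $\mathbf R\Gamma_{\mathfrak m}(Z\otimes^{\mathbf L}_PR)$.

Over $P$, this last complex is $\mathbf R\Gamma_{\mathfrak m}(Z)\otimes_P\mathbb G$. Its homology lies in degrees at most $c-\operatorname{depth}Z$, which is $\le0$ in case (a) and $\le-2$ in case (b). By (1.1), $\alpha$ vanishes on $N'$. So $\alpha=\alpha'\theta$ for some $\alpha'$.

The endomorphism $\gamma\alpha'-1$ of $Z$ kills the image of $F^e(M)$. Its image therefore has finite length, and is zero because $\operatorname{depth}Z>0$. Thus $Z$ is a summand of the perfect complex $Z\otimes_P^{\mathbf L}R$. $\square$

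**Corollary 3.6.** *Let $V\subset\mathbb P^n_k$ be an arithmetically Cohen–Macaulay scheme of codimension $c\ge1$ and dimension greater than $c$. Let $\mathcal E$ be a vector bundle on $V$, and let $q>c$. If*
$$\operatorname H^i(V,(F^{e*}\mathcal E)(j))=0\quad\text{for }0<i<\dim V\text{ and all }j,$$
*then $F^{e*}\mathcal E$ is a direct sum of line bundles $\mathcal O_V(j)$.*

*Proof.* Let $M$ and $Z$ be the modules of twisted global sections of $\mathcal E$ and $F^{e*}\mathcal E$, and localize at the vertex of the cone. The map $F^e(M)\to Z$ is an isomorphism away from the vertex, and $\operatorname{depth}Z=\dim V+1\ge c+2$. By Proposition 3.5(b), $Z$ has finite projective dimension. It is maximal Cohen–Macaulay, so it is free. $\square$

## 4. We pass from $F^e(M)$ back to $M$.

Let $\mathfrak a\subset P$ be the ideal generated by the entries of all the differentials of $\mathbb G$. Choose $y_1,\dots,y_s\in\mathfrak m$ with
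$$\mathfrak aR\subseteq\sqrt{(y_1,\dots,y_s)}.$$
The entries of the first differential vanish in $R$, so we may take $s=\sum_{j=2}^c\beta_{j-1}\beta_j$. Part (b) of the Theorem therefore follows from Observation 1.4 and the next result.

**Theorem 4.1.** *Put $w=c+s+1$. If $M$ is finitely generated and $\operatorname{Tor}_i^R(M,{}^e\!R)=0$ for $1\le i\le w$, then $\operatorname{pd}_RM<\infty$.*

We need a standard property of Koszul complexes. Write $\mathbf y^n$ for $y_1^n,\dots,y_s^n$.

**Observation 4.2.** *Let $K$ be the Koszul complex on $\mathbf y^n$. For some $m>n$ there is a morphism $R/(\mathbf y^m)\to K$ in $\mathsf D(R)$ which induces the natural surjection on $\operatorname H_0$.*

*Proof.* The bounded complex $K$ has $(\mathbf y)$-torsion homology. So
$$\varinjlim_m\operatorname{Hom}_{\mathsf D(R)}(R/(\mathbf y^m),K)=\operatorname H_0(\mathbf R\Gamma_{(\mathbf y)}K)=\operatorname H_0(K).$$
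Choose a morphism which represents the class of $1$. $\square$

*Proof of Theorem 4.1.* Let $\mathbb F$ be the minimal resolution of $M$, and put $N=\mathbb F^{[q]}$. By Corollary 3.3, $G=F^e(M)$ has finite projective dimension.

It suffices to prove that $T=\operatorname H_{w+1}(N)$ is zero. Indeed, applying this conclusion to the successive syzygies of $M$ shows that $N$ is acyclic. Then $N$ is the minimal resolution of $G$, so $\mathbb F$ is finite.

**Step 1. We may replace $e$ by any larger integer.** Apply the derived functor of $F^n$ to the triangle
$$\tau_{\ge w+1}N\to N\to G.$$
By Theorem 1.2(b), the third term remains a module. The first term still has homology only in degrees $\ge w+1$, and its homology in degree $w+1$ becomes $F^n(T)$.

So the hypothesis holds for $e+n$, with $T$ replaced by $F^n(T)$. The modules $T$ and $F^n(T)$ have the same number of generators, so one vanishes exactly when the other does.

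**Step 2. We choose a tower of quotients.** Observation 4.2 provides positive integers $n_0<n_1<\dots<n_{c+2}$ with the following property. Put $Q_j=R/(\mathbf y^{n_j})$, and let $K_j$ be the Koszul complex on $\mathbf y^{n_j}$. Then the surjection $Q_{j+1}\to Q_j$ factors in $\mathsf D(R)$ as
$$Q_{j+1}\to K_j\to Q_j.$$
These integers do not depend on $e$. By Step 1 we may assume that $\mathfrak a^{[q]}R\subseteq(\mathbf y^{n_{c+2}})$. Then $\mathfrak a$ annihilates every ${}^e Q_j$.

Define
$$T_i(j)=\operatorname{Tor}_i^R(M,{}^eQ_j)=\operatorname H_i(N\otimes_RQ_j),$$
$$V_i(j)=\operatorname{Tor}_i^P(M,{}^eQ_j)=\operatorname{Tor}_i^P(M\otimes_P{}^e\!P,\,Q_j).$$
The last equality uses Theorem 1.2(a).

The complex $K_j$ has length $s$, so $\operatorname H_i(N\otimes_RK_j)=0$ for $s<i\le w$. Also, $K_j$ has flat dimension at most $c+s$ over $P$. The factorization through $K_j$ now gives:
$$T_i(j+1)\to T_i(j)\ \text{ is zero for } s<i\le w, \tag{4.3}$$
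$$V_i(j+1)\to V_i(j)\ \text{ is zero for } i>c+s. \tag{4.4}$$

**Step 3. The map $T\to T_{w+1}(1)$ is zero.** Consider the change of rings spectral sequence
$$E^2_{a,b}(j)=\operatorname{Tor}_a^R\big(M,\operatorname{Tor}_b^P(R,{}^eQ_j)\big)\Longrightarrow V_{a+b}(j).$$
It is natural in $j$. The complex $\mathbb G\otimes_P{}^eQ_j$ has zero differential, so
$$E^2_{a,b}(j)=T_a(j)^{\beta_b}\quad\text{for }0\le b\le c,$$
compatibly with the transition maps. The other rows are zero.

The modules $E^r_{w+1,0}(j)$ form a descending chain of submodules of $T_{w+1}(j)$. They are cut out by the differentials
$$d^r\colon E^r_{w+1,0}(j)\to E^r_{w+1-r,\,r-1}(j),\qquad 2\le r\le c+1.$$
For these $r$ we have $s<w+1-r\le w$. By (4.3), the transition maps vanish on the targets of these differentials. Consequently the transition map carries $E^r_{w+1,0}(j+1)$ into $E^{r+1}_{w+1,0}(j)$.

Apply this $c$ times. The image of $T_{w+1}(c+2)$ in $T_{w+1}(2)$ lies in
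$$E^{c+2}_{w+1,0}(2)=E^\infty_{w+1,0}(2),$$
which is the image of the edge map from $V_{w+1}(2)$. By (4.4), this image maps to zero in $T_{w+1}(1)$. The map $T\to T_{w+1}(1)$ factors through $T_{w+1}(c+2)$, so it is zero.

**Step 4. The module $T$ is zero.** The natural map $R\to K_0$ factors through $Q_1$ in $\mathsf D(R)$. By Step 3, the map $T\to\operatorname H_{w+1}(N\otimes_RK_0)$ is zero.

Now tensor the triangle of Step 1 with $K_0$. The complex $G\otimes_RK_0$ has no homology above degree $s$. Hence
$$\operatorname H_{w+1}(N\otimes_RK_0)=\operatorname H_{w+1}(\tau_{\ge w+1}N\otimes_RK_0)=T/(\mathbf y^{n_0})T,$$
and the map from $T$ is the natural surjection. Nakayama's Lemma gives $T=0$. $\square$

## 5. The bound $c$ is sharp.

The use of divisor classes to produce vanishing of Tor against Frobenius goes back to [9]. We use the following version of the idea.

**Lemma 5.1.** *Let $R$ be a Noetherian local ring of depth at least $g+2$, where $g\ge0$. Let $L$ be a line bundle on the punctured spectrum $U$. Assume, for every $e\ge0$, that $L^q$ is non-trivial and that $\operatorname H^i(U,L^q)=0$ for $1\le i\le g$. Then there is a finitely generated module $M$ such that, for all $e\ge0$,*
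$$\operatorname{Tor}_i^R(M,{}^e\!R)=0\ \text{ for }1\le i\le g,\qquad\text{and}\qquad\operatorname{pd}_RF^e(M)=\infty.$$
*Furthermore, $M\otimes_RR_\infty$ has a partial resolution $F_{g+1}\to\dots\to F_0$ by free modules of finite rank, but it has no finite free resolution.*

*Proof.* Extend $L^{-1}$ to a finitely generated $R$-module. Let $\mathbb E\colon E^0\to E^1\to\cdots$ be the dual of its minimal resolution.

On $U$, the complex $\mathbb E$ is a locally split resolution of $L$. So $\mathbb E^{[q]}$ resolves $L^q$ on $U$. The depth hypothesis gives $\operatorname H^0(U,\mathcal O_U)=R$ and $\operatorname H^i(U,\mathcal O_U)=0$ for $1\le i\le g$. It follows that
$$\operatorname H^i(\mathbb E^{[q]})=\operatorname H^i(U,L^q)=0\quad\text{for }1\le i\le g.$$

Let $M$ be the cokernel of $E^g\to E^{g+1}$. The case $q=1$ shows that $E^0\to\dots\to E^{g+1}$ begins a free resolution of $M$. The other values of $q$ give the vanishing of Tor. Passing to the direct limit gives the partial resolution over $R_\infty$.

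On $U$, the module $F^e(M)$ is locally free with determinant $L^{\pm q}$. A finite free resolution of $F^e(M)$ would make this determinant trivial. Likewise, a finite free resolution of $M\otimes_RR_\infty$ would make $L$ trivial on the inverse limit of the copies of $U$. Then $L$ would be trivial at a finite stage, so some $L^q$ would be trivial. $\square$

**Proposition 5.2.** *Let $k$ be a field of characteristic $p$.*

**(a)** *For each $c\ge1$, there is a complete Cohen–Macaulay local $k$-algebra of codepth $c$ to which Lemma 5.1 applies with $g=c-1$.*

**(b)** *For each $c\ge3$, there is a complete Gorenstein local $k$-algebra of codepth $c$ to which Lemma 5.1 applies with $g=c-3$.*

*Proof.* Let $V=\mathbb P^1\times\mathbb P^m\subset\mathbb P^{2m+1}$ be the Segre variety. It is arithmetically Cohen–Macaulay of codimension $m$. The Künneth formula gives
$$\operatorname H^i(V,\mathcal O(a,b))=0\quad\text{whenever }a\ge b\text{ and }1\le i\le m-1. \tag{5.3}$$

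In each case, $R$ is the completed local ring at the vertex of a cone, and $L$ is induced by $\mathcal O(1,0)$. The required vanishing on $U$ amounts to the vanishing of $\operatorname H^i$ for all the sheaves $\mathcal O(n+q,n)$. Also, $L^q$ is trivial only if the module of twisted sections of $\mathcal O(q,0)$ is free. That would require $\mathcal O(q,0)\cong\mathcal O(n,n)$ for some $n$.

For (a), take the cone over $V$ with $m=c$. The vanishing is (5.3), and $\mathcal O(q,0)\not\cong\mathcal O(n,n)$.

For (b), take $m=c-1$ and the cone over a divisor $V'\subset V$ of bidegree $(2,m+1)$. The ideal sheaf of $V'$ is $\omega_V$, whose twists have no intermediate cohomology. Moreover, $\omega_{V'}$ is trivial. So $V'$ is arithmetically Gorenstein. It lies in no hyperplane, so $R$ has codepth $m+1=c$ and depth $m+1$.

The exact sequence
$$0\to\mathcal O_V(n+q-2,\,n-m-1)\to\mathcal O_V(n+q,n)\to\mathcal O_{V'}(n+q,n)\to0,$$
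together with (5.3), gives the vanishing for $1\le i\le m-2=c-3$.

Suppose that $\mathcal O_{V'}(q,0)\cong\mathcal O_{V'}(n,n)$. The fibers of $V'\to\mathbb P^1$ have positive dimension, so $n=0$. But $V'$ contains a curve which maps onto $\mathbb P^1$, and $\mathcal O(q,0)$ has positive degree on that curve. This is a contradiction. $\square$

Proposition 5.2(a) proves part (d) of the Theorem. Proposition 5.2(b) shows that, even among Gorenstein rings, the number $c$ in part (a) cannot be lowered below $c-2$.

## 6. Socle degrees over Gorenstein F-pure rings.

In this section $R$ is a finitely generated, non-negatively graded Gorenstein algebra over the field $R_0=k$, with $a$-invariant $a$. The numbers $c\ge1$ and $w(R)$ are computed at the homogeneous maximal ideal $\mathfrak m$. We grade Frobenius powers so that $F^e(R(n))=R(qn)$. The ring $R$ is *F-pure* if the map $Z\to F^e(Z)$, $z\mapsto z\otimes1$, is injective for every module $Z$ and every $e$.

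Let $J$ be a homogeneous $\mathfrak m$-primary ideal, and put $S=R/J$ and $S_q=R/J^{[q]}$. We call the finite-dimensional graded vector space $\operatorname{Ext}^i_R(k,S)$ the *$i^{\text{th}}$ socle* of $S$. For $i=0$ this is the ordinary socle. Consider the following condition.

$(*_i)$ *If the $i^{\text{th}}$ socle of $S$ has a basis in degrees $d_1,\dots,d_\ell$, then the $i^{\text{th}}$ socle of $S_q$ has a basis in degrees*
$$qd_1-(q-1)a,\ \dots,\ qd_\ell-(q-1)a.$$

The main theorem of [16] says that $(*_0)$ is equivalent to $\operatorname{pd}_RS<\infty$ when $R$ is a complete intersection.

**Theorem 6.1.** *Assume that $R$ is F-pure and that $q>c$.*

**(a)** *If $(*_i)$ holds for $0\le i<c$, then $\operatorname{pd}_RS_q<\infty$.*

**(b)** *One has $\operatorname{pd}_RS<\infty$ if and only if $(*_i)$ holds for $0\le i<w(R)$.*

*Proof.* Choose a homogeneous system of parameters inside $J$. Let $\mathfrak b$ be the ideal it generates, let $\sigma$ be the sum of its degrees, and put $Q=R/\mathfrak b$. Let $g_1,\dots,g_n$ be homogeneous generators of $J$. Multiplication by these elements defines a map
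$$\psi\colon L_1=Q(\sigma)\longrightarrow L_0=\bigoplus_l Q(\sigma+\deg g_l).$$
Put
$$E=\ker\psi,\qquad W=\operatorname{coker}\psi,\qquad E_q=\ker F^e(\psi).$$

The graded $k$-dual of $Q$ is $Q(a+\sigma)$, and the graded $k$-dual of $F^e(Q)$ is $F^e(Q)(a+q\sigma)$. Hence $E(a)$ and $E_q(a)$ are the graded $k$-duals of $S$ and $S_q$.

It follows that $\operatorname{Tor}_i^R(E,k)$ has a basis in degrees $a-d_1,\dots,a-d_\ell$, and similarly for $E_q$. Thus $(*_i)$ says exactly that the generator degrees of the $i^{\text{th}}$ syzygy of $E_q$ are $q$ times those of the $i^{\text{th}}$ syzygy of $E$.

Over a Gorenstein ring, a module of finite length has finite projective dimension exactly when its dual does. The modules $L_0$, $L_1$, and their Frobenius powers have finite projective dimension. Therefore
$$\operatorname{pd}S<\infty\iff\operatorname{pd}W<\infty,\qquad \operatorname{pd}S_q<\infty\iff\operatorname{pd}F^e(W)<\infty. \tag{6.2}$$

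Splice the minimal resolution $\mathbb F$ of $E$ onto $\psi$, by setting $L_{i+2}=F_i$. The result is a resolution $\mathbb L$ of $W$ by modules of finite projective dimension. By Theorem 1.2(b),
$$\operatorname H_i(F^e(\mathbb L))=\operatorname{Tor}_i^R(W,{}^e\!R).$$

If $\operatorname{pd}S<\infty$, then these modules vanish for $i>0$. So $\mathbb F^{[q]}$ is the minimal resolution of $E_q$, and every $(*_i)$ holds.

Conversely, we claim that
$$(*_i)\text{ for }0\le i<r\quad\Longrightarrow\quad\operatorname H_i(F^e(\mathbb L))=0\text{ for }1\le i\le r. \tag{6.3}$$
The argument repeats, at each syzygy, the use of F-purity in [16, Proposition 6.2].

Let $0\le i<r$. Assume by induction that $F_{i-1}^{[q]}\to\dots\to F_0^{[q]}$ begins the minimal resolution of $E_q$; for $i=0$ there is nothing to assume. Then the module $Z$ of cycles in $F^e(L_{i+1})$ is the $i^{\text{th}}$ syzygy of $E_q$.

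Let $z_1,\dots,z_\ell\in L_{i+1}$ be the images of a homogeneous basis of $F_i$. The submodule $Z'\subseteq Z$ of boundaries is generated by the elements $z_l\otimes1$.

No $z_l$ lies in the submodule generated by the others. Apply F-purity to the quotient of $L_{i+1}$ by that submodule. It follows that no $z_l\otimes1$ lies in the submodule generated by the others. So the elements $z_l\otimes1$ generate $Z'$ minimally.

By $(*_i)$, the modules $Z'\subseteq Z$ have the same number of minimal generators in each degree. If they agree in degrees below $j$, then $(\mathfrak mZ')_j=(\mathfrak mZ)_j$, and the count of generators gives $Z'_j=Z_j$. Hence $Z'=Z$, and $F_i^{[q]}\to Z$ is a minimal free cover. This proves (6.3).

Now take $r=c$ or $r=w(R)$ in (6.3). Apply part (a) or part (b), respectively, of the main Theorem to $W_{\mathfrak m}$, and use (6.2). $\square$
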